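# The DIS dipole picture cross section at finite energy: exact phase space without the quadrupole

Claude

*Autonomous unpublished manuscript*

**Abstract.** We restrict the final state in the dipole picture of deep inelastic scattering to the region allowed by four-momentum conservation, including the target recoil. We prove that the resulting cross section is determined by the dipole amplitude alone, up to a remainder of order $W^{-3+\eta}$, for any $\eta>0$, in targets of McLerran–Venugopalan type. The proof does not use the Gaussian approximation. We obtain the complete $1/W^2$ correction to the optical theorem result in closed form. With the recoil, the correction to $F_L$ is $18/5$ times larger than with an invariant mass cut for light quarks, and $275/63$ times larger for heavy quarks.

## I. Introduction

At small Bjorken $x$, deep inelastic scattering (DIS) is described by the splitting of the photon into a $q\bar q$ pair that crosses the color field of the target [1,2]. The total cross section is usually taken from the optical theorem. This counts all $q\bar q$ final states, including those that cannot be produced at the available photon–target energy $W$.

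Bertilsson, Lappi, Mäntysaari and Tong [3] recently removed the states with invariant mass $M>W$; such a limit had been suggested in Ref. [4]. Their cross section is an oscillatory integral over a quadrupole correlator, which they evaluated by Monte Carlo integration in the Gaussian approximation [5]. They found effects of up to 7% for light quarks and 35% for charm. That treatment leaves the total transverse momentum of the pair unrestricted, needs a model for the quadrupole, and gives the energy dependence only numerically.

On a dilute target the pair spectrum obeys $k_T$ factorization [6,7], in which the longitudinal kinematics of the gluon can be kept exactly [8]. On a dense target, Nikolaev, Schäfer, Zakharov and Zoller showed that this factorization survives for the single-quark spectrum but fails for the pair spectrum [9]. Expansions around hard dijets [5,10] do not settle the present problem, because the excluded region contains aligned jets with transverse momenta of order the saturation scale. Sub-eikonal corrections to the amplitude [11] are a separate effect, which we do not include.

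We show that the failure of $k_T$ factorization does not affect the leading finite energy correction. This makes it possible to compute that correction analytically, both for the cut of Ref. [3] and for the exact phase space boundary.

Section II defines the cross section and Sec. III eliminates the quadrupole. The closed forms are in Sec. IV and our conclusions in Sec. V. Three appendices supply the remaining estimates.

## II. Inclusive DIS with target recoil

We have two goals:

a) to express the finite energy cross section through the dipole amplitude, with a proven error bound, and

b) to calculate its leading deviation from the optical theorem.

Consider one flavor with charge $e_f$ and mass $m>0$. Momenta are measured in GeV. We write $\bar z=1-z$, $\varepsilon^2=m^2+z\bar zQ^2$, $\mathcal A=N_c\alpha_{\rm em}e_f^2/2\pi^2$ and ${\rm tr}={\rm Tr}/N_c$. The photon wave function overlaps of Ref. [3] are the scalar products of

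$$
\psi_L=2\sqrt{\mathcal A}\,Qz\bar z\,K_0(\varepsilon u),\qquad 
\psi_T=\sqrt{\mathcal A}\left(\sqrt{z^2+\bar z^2}\,\nabla K_0(\varepsilon u),\; mK_0(\varepsilon u)\right).
$$

With Wilson lines $U_i=U(\mathbf x_i)$, the production amplitude is

$$
\mathcal M(\mathbf x_0,\mathbf x_1)=\psi(\mathbf x_0-\mathbf x_1)\,[U_0U_1^\dagger-1].\tag{1}
$$

As in Ref. [3], the target has area $\sigma_0/2$, its averaged correlators are translation invariant, and they are held fixed as $W$ varies. The pair spectrum per unit area is the positive measure $d\mu=dz\,d\mu_z(\mathbf k_0,\mathbf k_1)$ defined by

$$
\int e^{i\mathbf k_0\cdot\mathbf a+i\mathbf k_1\cdot\mathbf b}\,d\mu_z=\int d^2\mathbf u\,\big\langle{\rm tr}\,\mathcal M(\mathbf u+\mathbf a,\mathbf b)\,\mathcal M^\dagger(\mathbf u,\mathbf 0)\big\rangle .\tag{2}
$$

The right side contains the quadrupole. The total weight of $\mu$, times $\sigma_0/2$, is the optical theorem result $\sigma^{OT}$.

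Let $\mathbf K=\mathbf k_0+\mathbf k_1$ and $\mathbf P=\bar z\mathbf k_0-z\mathbf k_1$. The invariant mass and the squared transverse mass of the pair are

$$
M^2=\frac{P^2+m^2}{z\bar z},\qquad s=M^2+K^2=T_0^2+T_1^2,
$$

where $T_0^2=(k_0^2+m^2)/z$ and $T_1^2=(k_1^2+m^2)/\bar z$.

The target remnant carries transverse momentum $-\mathbf K$, and its mass $M_Y$ is at least the nucleon mass $M_N$. In the center-of-mass frame,

$$
W=\sqrt{s+k_L^2}+\sqrt{M_Y^2+K^2+k_L^2}.
$$

A longitudinal momentum $k_L$ and a mass $M_Y\ge M_N$ solving this exist exactly when $\Phi_3\le W$, where

$$
\Phi_1=M,\qquad \Phi_2=\sqrt s,\qquad \Phi_3=\sqrt s+\sqrt{M_N^2+K^2}.\tag{3}
$$

The weaker condition $\Phi_2\le W$ is the usual requirement that the gluon momentum fraction not exceed one. The weakest, $\Phi_1\le W$, is the cut of Ref. [3]. For each choice we define

$$
\sigma^{FE}=\frac{\sigma_0}{2}\,\mu(\Phi\le W),\qquad \Delta\sigma=\sigma^{OT}-\sigma^{FE}=\frac{\sigma_0}{2}\,\mu(\Phi>W).\tag{4}
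$$

For $\Phi_1$ this is Eq. (25) of Ref. [3].

## III. Eliminating the quadrupole

### A. Assumptions on the correlators

Take an isotropic dipole and write $S^{(2)}(r)=\int d^2\mathbf K\,\mathcal F(K)e^{i\mathbf K\cdot\mathbf r}$. Since $S^{(2)}$ is an autocorrelation function, $\mathcal F\geq0$. We assume that there is a $\gamma\in(0,1]$ such that, for all $0<\lambda<\gamma$ and $p\ge2$,

$$
\mathcal F(K)\le C(1+K)^{-2-2\lambda},\qquad 
\big\langle\|U_0-U_1\|^p\big\rangle\le C\,|\mathbf x_0-\mathbf x_1|^{p\lambda}.\tag{5}
$$

The first condition limits the tail of the gluon spectrum. The second says that higher moments of small dipoles scale no worse than the second moment. Appendix C proves both, with $\gamma=1$, for the ensemble used in Ref. [3].

Below we fix $\lambda<\gamma$. Constants $C$ may depend on $\lambda,p,m,M_N$, the ensemble and a small exponent $\eta>0$. They never depend on $W$. In this section and Appendix A they are also independent of $Q^2$.

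### B. The dipole spectrum

The amplitude (1) factorizes in two ways:

$$
\mathcal M=\mathcal E\,U_1^\dagger=-U_0\,\bar{\mathcal E},\qquad 
\mathcal E=\psi\,(U_0-U_1),\quad \bar{\mathcal E}=\psi\,(U_0^\dagger-U_1^\dagger).\tag{6}
$$

Both $\mathcal E$ and $\bar{\mathcal E}$ are linear in the Wilson lines. Inserting either one in Eq. (2) in place of $\mathcal M$ gives the $k_T$ factorized spectrum

$$
d\mu^D=\mathcal A\,\mathcal F(K)\,\mathcal I\;dz\,d^2\mathbf k_0\,d^2\mathbf k_1 ,\tag{7}
$$

where, with $D_i=k_i^2+\varepsilon^2$ and $\delta=1/D_0-1/D_1$,

$$
\mathcal I_L=4Q^2z^2\bar z^2\delta^2,\qquad 
\mathcal I_T=(z^2+\bar z^2)\Big(\frac{\mathbf k_0}{D_0}+\frac{\mathbf k_1}{D_1}\Big)^2+m^2\delta^2 .
$$

By unitarity of $U$, the measures $\mu^D$ and $\mu$ have the same total weight. The identity $(\mathbf k_0/D_0+\mathbf k_1/D_1)^2+\varepsilon^2\delta^2=K^2/(D_0D_1)$ gives

$$
\mathcal I_{L,T}\le K^2/(D_0D_1).\tag{8}
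$$

The cuts depend only on $M$ and $K$, so we integrate over the direction $\mathbf n$ of the quark in the pair rest frame. Put $\beta^2=1-4m^2/M^2$, $\xi=2z-1=\beta n_3$, $\mathbf P=\frac12M\beta\,\mathbf n_\perp$ and $\nu=s+Q^2$. Then $dz\,d^2\mathbf P=\pi\beta z\bar z\,dM^2\,d\Omega/4\pi$, and

$$
D_0=\tfrac12z\nu(1-\tau),\qquad D_1=\tfrac12\bar z\nu(1+\tau),\qquad \tau=\beta\,\mathbf n\cdot\mathbf v,
$$

$$
\mathbf v=\mathbf e_3-\frac2\nu\,(M\mathbf K,\,K^2),\qquad v^2=1-\frac{4Q^2K^2}{\nu^2}.
$$

It follows that $z\bar z\,\delta=2(\tau-\xi)/[\nu(1-\tau^2)]$. Writing $\langle\cdot\rangle_{\mathbf n}$ for the average over the sphere, we get $\int dz\,d^2\mathbf P\,\mathcal I=\int dM^2\rho$ with

$$
\begin{aligned}
\rho_L&=\frac{4\pi\beta}{\nu^2}\Big\langle Q^2(1-\xi^2)\frac{(\tau-\xi)^2}{(1-\tau^2)^2}\Big\rangle_{\mathbf n},\\
\rho_T&=\frac{4\pi\beta}{\nu^2}\Big\langle\frac{1+\xi^2}{2}\frac{K^2}{1-\tau^2}+\Big(2m^2-\frac{1+\xi^2}{2}Q^2\Big)\frac{(\tau-\xi)^2}{(1-\tau^2)^2}\Big\rangle_{\mathbf n}.
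\end{aligned}\tag{9}
$$

Up to normalization, these are the elementary off-shell photon–gluon fusion kernels [6,7]. Since $v\le1$, Eq. (8) implies

$$
\rho_{L,T}\le \frac{2\pi K^2}{s^2}\ln\frac{M^2}{m^2}.\tag{10}
$$

### C. Comparing the two spectra

By Eq. (6), $\mathcal M$ differs from $\mathcal E$ by a unitary factor that changes only $\mathbf k_1$. It can change the weight of a region only by moving probability across the boundary. We now make this quantitative.

For a set $X$ of points $(z,\mathbf k_0,\mathbf k_1)$, define the boundary layer $X^\kappa$ as follows. A point belongs to $X^\kappa$ if the disc of radius $\kappa$ around it, taken in the $\mathbf k_1$ plane, meets both $X$ and its complement. Let $\Pi_X$ be the projector onto $X$ in momentum space.

*One field configuration.* Let $R$ be multiplication by a unitary matrix $V(\mathbf x_1)$ with $\|V(\mathbf x)-V(\mathbf x')\|\le H|\mathbf x-\mathbf x'|^\lambda$ and $H\ge1$. We claim that every square integrable $F(z,\mathbf x_0,\mathbf x_1)$ satisfies

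$$
\Big|\,\|\Pi_XRF\|^2-\|\Pi_XF\|^2\Big|\le CH^2\sum_{j\ge1}2^{-j\lambda}f_j^2,\qquad f_j=\|\Pi_{X^{2^j}}F\| .\tag{11}
$$

To prove this we use a standard dyadic decomposition. Convolve $V$ with $4^j\varphi(2^j\mathbf x)$, where $\varphi$ is a Schwartz function of unit integral whose Fourier transform is supported in the unit disc. Successive differences give $R=\sum_{j\ge0}R_j$. Here $R_j$ transfers momentum less than $2^j$, $\|R_j\|\le CH2^{-j\lambda}$, and the partial sums have norm at most $C$.

Since $R$ is unitary,

$$
\|\Pi_XRF\|^2-\|\Pi_XF\|^2=\sum_{j\ge0}\big(RF,\,[\Pi_X,R_j]F\big).
$$

The commutator $[\Pi_X,R_j]=\Pi_XR_j\Pi_{X^c}-\Pi_{X^c}R_j\Pi_X$ connects only points of $X^{2^j}$. The $j$th term is therefore at most $CH2^{-j\lambda}f_j\|\Pi_{X^{2^j}}RF\|$ in modulus.

For $i\ge j$, a transfer below $2^i$ can reach $X^{2^j}$ only from $X^{2^{i+1}}$. Splitting $R$ into its $j$th partial sum and the rest gives

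$$
\|\Pi_{X^{2^j}}RF\|\le Cf_{j+1}+CH\sum_{i>j}2^{-i\lambda}f_{i+1}.
$$

Equation (11) now follows from $f_j\le f_{j+1}$ and the Cauchy–Schwarz inequality.

*The target average.* For any measurable $X$, $\eta>0$ and $W\ge1$, we claim that

$$
|\mu(X)-\mu^D(X)|\le CW^\eta\sum_{j\ge1}2^{-j\lambda}\mu^D\big(X^{2^j}\big)+CW^{-3}.\tag{12}
$$

First we localize the amplitudes. Choose a Schwartz function $w(\mathbf x_1)$ with $\int|w|^2=1$ and Fourier support in the unit disc. By Eq. (2), for any set $Y$,

$$
\langle\|\Pi_Yw\mathcal M\|^2\rangle=(\mu*\omega)(Y),\qquad \langle\|\Pi_Yw\mathcal E\|^2\rangle=(\mu^D*\omega)(Y),
$$

where $\omega=|\hat w|^2/(2\pi)^2$ is a probability density in $\mathbf k_1$. Let $X_\pm$ be $X$ enlarged or shrunk by one unit in $\mathbf k_1$. Positivity gives

$$
(\mu*\omega)(X_-)\le\mu(X)\le(\mu*\omega)(X_+).
$$

Moreover, $(\mu^D*\omega)(X_\pm)$ differs from $\mu^D(X)$ by at most $\mu^D(X^2)$, and $(\mu^D*\omega)\big((X_\pm)^\kappa\big)\le\mu^D(X^{\kappa+2})$. It thus suffices to compare $w\mathcal M=w\mathcal EU_1^\dagger$ with $w\mathcal E$ on $X_\pm$.

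Equation (5) and Minkowski's inequality give

$$
\langle\|w\mathcal E\|^4\rangle^{1/2}\le C\int dz\,d^2\mathbf u\,|\psi|^2u^{2\lambda}\le Cm^{-2\lambda}.
$$

Replace $U^\dagger(\mathbf x_1)$ by $V(\mathbf x_1)=U^\dagger(\tilde{\mathbf x}_1)$, where $\tilde{\mathbf x}_1$ is the point of the disc $|\mathbf x|\le W$ nearest to $\mathbf x_1$. This costs $O(W^{-3})$ on average, because $w$ decays faster than any power.

Kolmogorov's continuity theorem [12] states that the moment bound in Eq. (5), with an exponent $\lambda'>\lambda+2/p$, bounds the $p$th moment of the $\lambda$-Hölder constant of $U$ on a unit square. The disc is covered by $O(W^2)$ such squares. The Hölder constant $H$ of $V$ therefore obeys

$$
{\rm Prob}(H>W^{\eta/2})\le CW^{2-p\eta/2}
$$

for all large $p$. By the fourth moment bound above, these configurations contribute $O(W^{-3})$. On all others we apply Eq. (11) with $F=w\mathcal E$ and average. This proves Eq. (12).

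Using the second factorization in Eq. (6), the same proof gives Eq. (12) with the layers taken in $\mathbf k_0$.

*The excluded region.* By symmetry we may take $z\le1/2$. Split the set $\{\Phi>W\}$ into $X_0$, where $T_0>W/10$, and $X_1$, where $T_0\le W/10$. We take the layers of $X_0$ in $\mathbf k_1$ and those of $X_1$ in $\mathbf k_0$. Appendix A shows that, for large $W$,

$$
\begin{aligned}
\mu^D(X_0^\kappa)&\le CW^{-2\lambda}\ln W\;\min(1,\kappa/W),\\
\mu^D(X_1^\kappa)&\le CW^{-2\lambda}\ln W\int_0^{1/2}\!dz\,\min\big(1,\kappa/(W\sqrt z)\big).
\end{aligned}\tag{13}
$$

Since $\lambda<1$, we have $\sum_j2^{-j\lambda}\min(1,2^j/a)\le Ca^{-\lambda}$ for all $a>0$. Equation (12) then bounds both contributions by $CW^{-3\lambda+\eta}\ln W$. Taking $\lambda$ close to $\gamma$ and using the equality of the total weights, we obtain

$$
\boxed{\;\sigma^{FE}_{L,T}=\frac{\sigma_0\mathcal A}{2}\int d^2\mathbf K\,\mathcal F(K)\int_{4m^2}^\infty dM^2\,\rho_{L,T}\;\theta(W-\Phi)+O\big(W^{-3\gamma+\eta}\big).\;}\tag{14}
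$$

This achieves goal a). It holds for every $\eta>0$, for all three cuts, for every ensemble satisfying Eq. (5), at finite $N_c$, and uniformly in $Q^2\ge0$. The integrand is positive and contains only the dipole.

## IV. Results

Now fix $Q^2$ and $m$. Put $y=K^2/s$, $\bar y=1-y$, $h=y^2+\bar y^2$ and $\varepsilon_y^2=m^2+y\bar yQ^2$. Appendix B shows that, for all $M>0$,

$$
\rho=\frac{2\pi K^2}{s^2}\Big[B(y,s)+O\Big(\frac{\ln(2+s)}{M}\Big)\Big],\tag{15}
$$

$$
B_L=\frac{4Q^2y^2\bar y^2}{\varepsilon_y^2},\qquad 
B_T=h\Big(\ln\frac{s\bar y}{\varepsilon_y^2}-1\Big)+6y\bar y-\frac{Q^2y\bar y}{\varepsilon_y^2}.
$$

These functions are familiar from the quark box in two-photon physics [13].

The excluded region has $s\ge W^2/5$ for large $W$. There the remainder in Eq. (15) integrates to $O(W^{-1-2\lambda}\ln W)$. By Eq. (A2), dropping $M_N$ from $\Phi_3$ costs the same order. The cuts then read $s\,g(y)\le W^2$, with

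$$
g_1=1-y,\qquad g_2=1,\qquad g_3=(1+\sqrt y)^2 .
$$

Define $G(t)=\int_{K^2<t}d^2\mathbf K\,K^2\mathcal F$. Using $dK^2dM^2=s\,ds\,dy$, we find

$$
\Delta\sigma=\pi\sigma_0\mathcal A\int\frac{ds}{s}\int_0^1dy\;G'(ys)\,B(y,s)\,\theta(sg-W^2)+O\big(W^{-3\gamma+\eta}\big).\tag{16}
$$

We evaluate this for the McLerran–Venugopalan (MV) dipole of Ref. [3],

$$
S^{(2)}=e^{-\Gamma(r)},\qquad \Gamma(r)=\frac{r^2Q_s^2}{4}\ln\Big(\frac1{r\Lambda}+e\Big).\tag{17}
$$

By Appendix C, for all $t>0$ and for large $t$ respectively,

$$
\Big|G'(t)-\frac{Q_s^2}{2t}\Big|\le Ct^{-3/2+\eta},\qquad 
G(t)=\frac{Q_s^2}{2}\ln\frac t{\mu_0^2}+O(t^{-1/2}),\tag{18}
$$

where $\mu_0=2e^{1-\gamma_E}\Lambda$.

In Eq. (16), add and subtract $B(0,s)\,\theta(s-W^2)$. We have $B_L(0,s)=0$ and $B_T(0,s)=\ln(s/m^2)-1$. Let $L_m=\ln(W^2/m^2)$ and $L_0=\ln(W^2/\mu_0^2)$. The added term gives

$$
\int_{W^2}^\infty\frac{ds}{s^2}\,G(s)B_T(0,s)=\frac{Q_s^2}{2W^2}\,(L_mL_0+L_m+1)+O(W^{-3}\ln W).
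$$

In the subtracted integral, $B(y,s)-B(0,s)$ vanishes like $y$ and $g-1$ vanishes at least like $\sqrt y$. We may therefore replace $G'(ys)$ by $Q_s^2/(2ys)$, with a convergent error of order $W^{-3+2\eta}\ln W$. The $s$ integral is then elementary, and gives

$$
\frac{Q_s^2}{2W^2}\int_0^1\frac{dy}{y}\Big\{g\Big[h\ln\frac{W^2\bar y}{g\varepsilon_y^2}+6y\bar y-\frac{Q^2y\bar y}{\varepsilon_y^2}\Big]-L_m\Big\}
$$

for the transverse photon, and $(Q_s^2/2W^2)\int_0^1 dy\,gB_L/y$ for the longitudinal one. Collecting terms,

$$
\boxed{\;\Delta\sigma_{L,T}=\frac{N_c\alpha_{\rm em}e_f^2\,\sigma_0Q_s^2}{4\pi W^2}\;C_{L,T}+O\big(W^{-3+\eta}\big),\;}\tag{19}
$$

with

$$
C_L=4\int_0^1dy\,\frac{Q^2y\bar y^2g}{\varepsilon_y^2},\qquad C_T=L_m(L_0+c_1)+c_0,
$$

$$
c_1=1+\int_0^1\frac{dy}{y}\,(gh-1),\qquad 
c_0=1+\int_0^1\frac{dy}{y}\,g\Big[h\ln\frac{\bar y\,m^2}{g\,\varepsilon_y^2}+6y\bar y-\frac{Q^2y\bar y}{\varepsilon_y^2}\Big].
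$$

This achieves goal b). Table I lists the values of the integrals.

**Table I.** Coefficients in Eq. (19).

| Cut | $c_1$ | $c_0$ at $Q^2=0$ | $C_L/4$ for $Q^2\gg m^2$ | $m^2C_L/4Q^2$ for $Q^2\ll m^2$ |
|---|---|---|---|---|
| $\Phi_1$, Ref. [3] | $-\frac23$ | $3$ | $\frac13$ | $\frac1{20}$ |
| $\Phi_2$ | $0$ | $\frac92-\frac{\pi^2}{6}$ | $\frac12$ | $\frac1{12}$ |
| $\Phi_3$, exact | $\frac{18}5$ | $\frac{379}{45}-\frac{\pi^2}{2}-\frac{88}{15}\ln2$ | $\frac65$ | $\frac{55}{252}$ |

The correction is linear in $\sigma_0Q_s^2$, so multiple scattering cancels at order $1/W^2$, even for aligned jets.

Equation (16) also covers anomalous dimensions. Suppose that Eq. (5) holds and $\mathcal F=aK^{-2-2\gamma}+O(K^{-2-2\gamma'})$ with $\gamma<\gamma'<1$. The $s$ integral then gives

$$
\Delta\sigma=\frac{\pi^2\sigma_0\mathcal A\,a}{\gamma W^{2\gamma}}\int_0^1dy\Big(\frac gy\Big)^{\gamma}\Big[B+\frac s\gamma\,\partial_sB\Big]_{s=W^2/g}+o(W^{-2\gamma}).\tag{20}
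$$

A harder gluon spectrum thus changes the power of the correction from $x$ to $x^\gamma$. In this case too the remainder in Eq. (14) is of higher order.

### A. Light quarks

Since $F_{L,T}=Q^2\sigma_{L,T}/4\pi^2\alpha_{\rm em}$ and $Q^2/W^2\simeq x$, the MV corrections behave as $\Delta F_L\propto x$ and $\Delta F_2\propto x\ln^2x$. The double logarithm accounts for the larger effect on $F_2$ found in Ref. [3].

For $m^2\ll Q^2$ the leading term is

$$
\Delta F_L=\frac{N_ce_f^2\sigma_0Q_s^2}{4\pi^3}\,x\times\begin{cases}1/3&\text{mass cut,}\\ 6/5&\text{exact phase space.}\end{cases}
$$

The mass cut therefore captures only $5/18$ of the longitudinal correction. The integral $C_L$ is dominated by $K\sim W$, where the recoil takes a finite share of the energy.

### B. Heavy quarks

For $Q^2\ll m^2$, the exact boundary multiplies the leading term of $\Delta F_L$ by $275/63\approx4.4$. For the transverse photon the double logarithm is the same for all cuts, while $c_1$ increases by $64/15$ from the mass cut to the exact boundary.

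As an illustration, take $m=1.4$ GeV, $\Lambda=0.241$ GeV, $W=10$ GeV and $Q^2=0$. Then $L_m\approx3.93$ and $L_0\approx5.22$, so $C_T$ rises from about 21 to about 34.

At such a low energy, the terms of relative order $\Lambda/W$, $M_N/W$ and $m^2/W^2$ omitted from Eq. (19) need not be small. Equation (14) keeps the full kinematics and is the form suited to fits.

## V. Conclusions

We have extended the finite energy cross section of Ref. [3] to the exact phase space boundary and shown that its leading correction needs no model for the quadrupole. Equation (14) expresses it through the dipole amplitude. Equation (19) gives the full $1/W^2$ term in the MV model, including the constant. The recoil enters at the same power of $W$ as the invariant mass cut, and dominates the correction to $F_L$.

These results concern the phase space of the leading order eikonal amplitude. Sub-eikonal corrections [11] can contribute at the same power and must be added separately. The error bounds are asymptotic, and we have not evaluated their constants. Natural next steps are to determine whether small-$x$ evolution preserves Eq. (5) and to apply the layer estimate to the $q\bar qg$ final state.

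## Appendix A: Weights of the boundary layers

All three functions $\Phi$ are convex in $\mathbf k_1$, and they satisfy

$$
|\nabla_{\mathbf k_0}\Phi|\le2/\sqrt z,\qquad|\nabla_{\mathbf k_1}\Phi|\le2/\sqrt{\bar z},\qquad\Phi\le2\sqrt s+M_N .
$$

By Eqs. (5) and (10), the density of $\mu^D$ in $(K^2,M^2)$ is at most $CK^{-2\lambda}s^{-2}\ln(2+s)$. Hence

$$
\mu^D(s>W^2/100)\le CW^{-2\lambda}\ln W.\tag{A1}
$$

Next let $\kappa\le W/2$. On the shell $|\Phi-W|\le\kappa$ we have $s\ge(W^2+K^2)/C$. At fixed $K$, the variable $M^2$ lies in an interval of length at most $C\kappa W$. Integrating over $K$ gives

$$
\mu^D(|\Phi-W|\le\kappa)\le C\kappa\,W^{-1-2\lambda}\ln W.\tag{A2}
$$

For $z\le1/2$, the layer $X_0^\kappa$ lies in $\{T_0>W/10\}\cap\{|\Phi-W|\le3\kappa\}$. Equations (A1) and (A2) give the first line of Eq. (13).

On $X_1$, the bound $\Phi\le2\sqrt s+M_N$ forces $k_1\ge W/4$ for large $W$. The same holds on $X_1^\kappa$, because this layer is taken in $\mathbf k_0$. By Eq. (8), the weight at fixed $z$ is at most

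$$
C\int_{k_1\ge W/4}\frac{d^2\mathbf k_1}{k_1^2}\int d^2\mathbf k_0\,\frac{|\mathbf k_0+\mathbf k_1|^{-2\lambda}}{k_0^2+m^2}\le CW^{-2\lambda}\ln W.
$$

It remains to gain a factor $\epsilon=\kappa/(W\sqrt z)$ when $\epsilon\le1/100$. In that case $T_0\le0.11W$ on the layer. Thus $k_0\le k_1/3$, and the density is at most $Ck_1^{-2-2\lambda}/(k_0^2+m^2)$. Each point of the layer satisfies one of two conditions.

(i) $|T_0-W/10|\le\epsilon W$. The integral of $d^2\mathbf k_0/(k_0^2+m^2)=2\pi\,dT_0/T_0$ over this range is at most $C\epsilon$. The $\mathbf k_1$ integral gives $CW^{-2\lambda}$.

(ii) $|\Phi-W|\le2\epsilon W$. Fix $\mathbf k_0$ and the direction of $\mathbf k_1$. At $k_1=0$ we have $\Phi\le W/2$ for large $W$. On the layer, convexity then gives $k_1\,\partial\Phi/\partial k_1\ge\Phi-W/2\ge0.48W$. So $\ln k_1$ lies in an interval of length at most $9\epsilon$. The $\mathbf k_1$ integral gives $C\epsilon W^{-2\lambda}$, and the $\mathbf k_0$ integral gives $C\ln W$.

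This proves the second line of Eq. (13).

## Appendix B: Large mass limit

For bounded $M$, Eq. (15) follows from Eq. (10) and $|B|\le C(1+|\ln M|)$, with $\rho=0$ below threshold.

For large $M$, write $\tau=bc$, where $b=\beta v$ and $c=\mathbf n\cdot\mathbf v/v$. Then $1-b^2=(4\varepsilon_y^2/M^2)[1+O(M^{-2})]$. With $\ell=\ln(M^2/\varepsilon_y^2)$, integration over $c$ gives

$$
\Big\langle\frac1{1-\tau^2}\Big\rangle_{\mathbf n}=\frac\ell2+O\Big(\frac{\ell}{M^2}\Big),\qquad
\Big\langle\frac{1-c^2}{1-\tau^2}\Big\rangle_{\mathbf n}=1+O\Big(\frac{\ell}{M^2}\Big),
$$

$$
\Big\langle\frac1{(1-\tau^2)^2}\Big\rangle_{\mathbf n}=\frac{M^2}{8\varepsilon_y^2}+O(\ell),\qquad
\Big\langle\frac{1-c^2}{(1-\tau^2)^2}\Big\rangle_{\mathbf n}=O(\ell).
$$

At $c=1$ we have $\xi=\xi_0+O(M^{-2})$ with $\xi_0=1-2y$, and $\tau-\xi=2y[1+O(M^{-2})]$. The azimuthal average of $\xi^2$ around $\mathbf v$ is $\xi_0^2+\frac12(1-3\xi_0^2)(1-c^2)+O(M^{-2})$. Therefore

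$$
\Big\langle\frac{1+\xi^2}{1-\tau^2}\Big\rangle_{\mathbf n}=h\ell-1+6y\bar y+O\Big(\frac{\ell}{M^2}\Big).
$$

For every $\mathbf n$ we have $(\tau-\xi)^2\le|\mathbf v-\mathbf e_3|^2\le4y$. Let $q$ be a fixed even quadratic polynomial. The azimuthal average of $q(\xi)(\tau-\xi)^2$ is an even quartic in $c$ bounded by $Cy$. It therefore equals its value at $c=1$ plus $(1-c^2)\,O(y)$. Using $y^2M^2=y\bar yK^2$,

$$
\Big\langle q(\xi)\frac{(\tau-\xi)^2}{(1-\tau^2)^2}\Big\rangle_{\mathbf n}=K^2\Big[q(\xi_0)\frac{y\bar y}{2\varepsilon_y^2}+O\Big(\frac\ell s\Big)\Big].
$$

Insert these averages in Eq. (9) and use

$$
(2m^2-hQ^2)\frac{y\bar y}{\varepsilon_y^2}=1-h-\frac{Q^2y\bar y}{\varepsilon_y^2}.
$$

This gives Eq. (15).

## Appendix C: The Gaussian ensemble

The exponent in Eq. (17) can be written as

$$
\Gamma=\frac{Q_s^2}{4}\Big[r^2+\frac2\pi\int_0^{1/(e\Lambda)}\!dt\int_0^\infty\frac{\varrho^2\,d\varrho}{\varrho^2+t^2}\,\frac{r^2}{r^2+\varrho^2}\Big].
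$$

Each $r^2/(r^2+\varrho^2)$ is the average of $1-\cos(\mathbf q\cdot\mathbf r)$ with the positive weight $\varrho^2K_0(\varrho q)/2\pi$, and $r^2$ is a limit of positive multiples of such terms. So there are Gaussian fields $A^a_t(\mathbf x)$, independent for different colors and Brownian in the depth $t\in[0,1]$, whose differences at separation $r$ have variance $2t\,\Gamma(r)/C_F$.

The Wilson lines solve the Stratonovich equation $dU=it^aU\circ dA^a$ with $U=1$ at $t=0$. Their dipole and quadrupole are those of the Gaussian model [5]. In Itô form, $Z=U_1^\dagger U_0$ obeys

$$
dZ=iU_1^\dagger t^aU_0\,[dA^a(\mathbf x_0)-dA^a(\mathbf x_1)]-\Gamma Z\,dt .
$$

The Burkholder–Davis–Gundy inequality [12] bounds the $p$th moment of a continuous martingale by a constant times the $(p/2)$th moment of its quadratic variation. The quadratic variation here is at most $C\Gamma$. Thus

$$
\langle\|U_0-U_1\|^p\rangle=\langle\|Z-1\|^p\rangle\le C(\Gamma^{p/2}+\Gamma^p).
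$$

Together with $\|Z-1\|\le2$, this proves the second condition in Eq. (5) for every $\lambda<1$.

Near the origin, $S^{(2)}=1+\frac14Q_s^2r^2\ln(r\Lambda)+\mathcal R$, where the $k$th derivatives of $\mathcal R$ are $O(r^{3-k})$. Elsewhere $S^{(2)}$ is smooth and decays rapidly. The remainder contributes $O(K^{-5})$ to $\mathcal F$, as one sees by integrating by parts in the region $r>1/K$. Since $\nabla^4(r^2\ln r)=8\pi\delta^{(2)}(\mathbf r)$, we get

$$
\mathcal F=\frac{Q_s^2}{2\pi K^4}+O(K^{-5}).
$$

As $\mathcal F$ is also bounded, this proves the first condition in Eq. (5), and Eq. (18) except for the value of $\mu_0$.

To fix $\mu_0$, split $1-S^{(2)}=\int d^2\mathbf K\,\mathcal F\,[1-J_0(Kr)]$ at a scale $1\ll\kappa\ll1/r$, and use

$$
\int_a^\infty \frac{dt}{t^3}\,[1-J_0(t)]=\frac14\Big[\ln\frac2a+1-\gamma_E\Big]+O(a^2).
$$

The result is $1-S^{(2)}=\frac14Q_s^2r^2\ln[2e^{1-\gamma_E}/(\mu_0r)]+o(r^2)$. Comparison with Eq. (17) gives $\mu_0=2e^{1-\gamma_E}\Lambda$.
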